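\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\Ev}{\mathcal E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exact Convergence Rates for Stochastic Approximation\\ with Any Number of Timescales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonlinear stochastic approximation algorithms made of any number of coupled recursions, each with its own step-size. The updates may be discontinuous, and the noise may be a Markov chain controlled by the iterates. We prove that, to leading order, the timescales interact only through a deterministic bias. Suppose that the mean field is continuously differentiable near a stable limit and that the step-sizes are polynomial and square summable. Then the centered errors of the recursions, each divided by the square root of its own step-size, converge to independent normal vectors with explicit covariances. We also give a finite-time version with Gaussian tails, the leading term of the bias, and exact mean squared error asymptotics. Counterexamples show that the smoothness condition cannot be dropped and that our step-size threshold is sharp. The proof rests on a transportation inequality for the whole trajectory. As an application, we find the limit law of the three-timescale quantile optimization algorithms of Hu, Song, and Fu, and show that they attain the optimal rate $k^{-1/3}$, in place of the known $k^{-1/4}$.
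\end{abstract}

\section{Introduction}\label{sec1}

In simulation optimization, the search direction often cannot be sampled directly, because it depends on an unknown quantile, value function, or Lagrange multiplier. The usual remedy is to estimate each such quantity by its own stochastic approximation (SA) recursion, and to run the recursions together at different speeds. The black-box quantile optimization algorithms of Hu, Song, and Fu (2023) use three recursions. Three or more also appear in risk-constrained reinforcement learning (Chow et al.\ 2018) and distortion risk optimization (Jiang et al.\ 2025). The ordinary differential equation (ODE) method proves convergence for any number of timescales (Borkar 1997, Leslie and Collins 2003, Deb and Bhatnagar 2021), but it does not say how fast the convergence is. Hu, Song, and Fu single out this question as a long-standing one, and the survey of Chen and Maguluri (2026) still lists a sharp general theory as open.

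To be specific, let $x=(x^1,\ldots,x^N)$ consist of $N\ge2$ blocks, and consider
\begin{equation}\label{sa}
x^i_{k+1}=x^i_k+\gamma_{i,k}H^i_{k+1},\qquad i=1,\ldots,N,
\end{equation}
where $\gamma_{1,k}\gg\cdots\gg\gamma_{N,k}$, and $H_{k+1}$ is a noisy observation of a mean field $h(x_k)$ with root $x^*$. A single recursion with step-size $\gamma_k$ has error of order $\sqrt{\gamma_k}$. The question is whether the timescales \emph{decouple}, so that block $i$ has error of order $\sqrt{\gamma_{i,k}}$ even though it is driven by faster and much noisier blocks.

The sharp results in the literature concern $N=2$. For linear $h$, decoupling was proved by Konda and Tsitsiklis (2004), with finite-time versions by Kaledin et al.\ (2020) and Haque et al.\ (2024). Mokkadem and Pelletier (2006) proved a central limit theorem (CLT) when $h$ is linear up to a quadratic remainder, and Hu, Doshi, and Eun (2024) extended it to Markov noise. Han, Li, and Zhang (2024) obtained decoupled finite-time bounds under H\"older-type conditions on the remainder and suitably matched step-sizes. These analyses need the nonlinear remainder to be no larger than the slow error $\sqrt{\gamma_{2,k}}$. Sarkar and Aggarwal (2026) showed that the restriction is real: a remainder of order $|x-x^*|^\varsigma$ can add $\gamma_{1,k}^\varsigma$ to the slow mean squared error (MSE). In their example this happens because the remainder has a nonzero mean.

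Other two-timescale work treats Lipschitz mean fields (Doan 2023, Chandak 2025), concentration (Singh et al.\ 2026), and the bias under constant step-sizes (Lamouri et al.\ 2026, Madhusudanarao and Singh 2026). For general $N$, there are upper bounds for proportional step-sizes (Shen and Chen 2022) and for modified algorithms (Zeng and Doan 2024). Hu, Song, and Fu (2023) bound the errors of their three recursions one after another, so that the slowest inherits the errors of the faster ones. We know of no general CLT for $N\ge3$.

We show that the remainder does not have to be small. For every $N$ and every continuously differentiable $h$ satisfying the usual stability condition, there is a deterministic sequence $m_k$ such that
\begin{equation}\label{main}
\Big(\frac{x^1_k-m^1_k}{\sqrt{\gamma_{1,k}}},\ldots,\frac{x^N_k-m^N_k}{\sqrt{\gamma_{N,k}}}\Big)\ \Rightarrow\ (Z^1,\ldots,Z^N),
\end{equation}
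where the $Z^i$ are independent normal vectors whose covariances are those of the linearized problem. The bias $m_k-x^*$ can exceed $\sqrt{\gamma_{N,k}}$ by a power of $k$. Thus the loss of decoupling in the MSE is always a deterministic effect when $h$ is continuously differentiable.

The key idea is to condition on the event that the accumulated remainder is unusually large, and to couple the conditioned algorithm with an ordinary run. This is the transportation method of Marton (1996). It was developed for contractive dynamics by Djellout et al.\ (2004), and for single-timescale SA with Lipschitz updates by Fathi and Frikha (2013). Two difficulties are new here. First, the system as a whole contracts only at the slowest speed, so a bound based on its contraction rate is far too weak. Second, when the updates contain indicator functions, two coupled runs need not approach each other at all. We show that their distance is the sum of a square-summable sequence, whose norm does not depend on the step-sizes, and a term of order $\gamma_{1,k}$.

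The contributions are as follows.
\begin{itemize}
\item We prove the limit law (\ref{main}) for any $N$, allowing discontinuous updates and controlled Markov noise (Theorem~\ref{thm:clt}). We also give a finite-time version with Gaussian tails, which covers constant step-sizes (Theorem~\ref{thm:finite}). To our knowledge, both are new even for $N=2$.
\item We identify the leading term of the bias (Theorem~\ref{thm:bias}). Under global stability we obtain the MSE asymptotics of every block without assuming bounded iterates.
\item We show that the hypotheses are sharp (Proposition~\ref{prop:sharp}). Differentiability at $x^*$ alone is not enough. For $\gamma_{i,k}\asymp k^{-a_i}$, the law (\ref{main}) holds when $a_N<2a_1$ and can fail when $a_N>2a_1$. For Lipschitz updates with independent inputs, it holds for all exponents.
\item We determine the limit law of the quantile optimization algorithms of Hu, Song, and Fu (2023), and improve their rate from $k^{-1/4}$ to $k^{-1/3}$ by changing only the tuning (Theorem~\ref{thm:spqo}).
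\end{itemize}

Section~\ref{sec2} presents the model and its linearization. Sections~\ref{sec3} and~\ref{sec4} contain the convergence and convergence rate results. Section~\ref{sec5} gives the counterexamples and the application, and Section~\ref{sec6} concludes.

\section{Multi-timescale SA Recursions}\label{sec2}

We first explain informally which covariances to expect. Translate so that $x^*=0$, and let $A=\nabla h(0)$ have blocks $A_{ij}$. If $N=2$, the fast block settles near $-A_{11}^{-1}A_{12}x^2$, so the slow block sees the Schur complement $A_{22}-A_{21}A_{11}^{-1}A_{12}$. Repeating this step is block Gaussian elimination. It produces the factorization
\begin{equation}\label{lsu}
A=LSU,\qquad S=\mathrm{diag}(S_1,\ldots,S_N),
\end{equation}
where $L$ and $U$ are block lower and upper triangular with identity diagonal blocks. If $\xi_{k+1}$ denotes the noise, block $i$ should therefore fluctuate like the single-timescale recursion
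\begin{equation}\label{ell}
\ell^i_{k+1}=\ell^i_k+\gamma_{i,k}\big(S_i\ell^i_k+(L^{-1}\xi_{k+1})^i\big),\qquad \ell^i_0=0.
\end{equation}

\subsection{Model and Assumptions}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\|\cdot\|_p$ for the $L^p$ norm, and $I\{\cdot\}$ for an indicator. The sub-Gaussian norm is $\|Y\|_\psi=\sup_{p\ge1}p^{-1/2}\|Y\|_p$. It satisfies $P(|Y|>e\sqrt p\,\|Y\|_\psi)\le e^{-p}$ for $p\ge1$. Let $\Gamma_k=\mathrm{diag}(\gamma_{1,k}I,\ldots,\gamma_{N,k}I)$.

The noise has a state $W_k$ in a Polish space. Given the history $\F_k$, the pair $(H_{k+1},W_{k+1})$ has law $K(x_k,W_k)$. For $(H,W)\sim K(x,w)$, let $g(x,w)$ be the mean of $H$ and let $P_x(w,\cdot)$ be the law of $W$. The mean field is $h(x)=\int g(x,w)\pi_x(dw)$, where $\pi_x$ is the stationary law of $P_x$. Section~\ref{sec3} shows that $\pi_x$ exists and is unique for $x$ near $0$. All couplings are assumed measurable in their parameters.

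\medskip
\noindent\textbf{Assumptions:}

\noindent\textbf{A1:} {\it There is $M\ge1$ such that, for all $x,\tilde x$ in a neighborhood of $0$ and all $w$:

(a) $E[\exp(|H|^2/M^2)]\le2$ under $K(x,w)$.

(b) The laws $K(x,w)$ and $K(\tilde x,w)$ have a coupling with
$$E\big[|H-\tilde H|+|H-\tilde H|^2+I\{W\ne\tilde W\}\big]\le M|x-\tilde x|.$$

(c) Two copies of the chain $P_0$ have a Markovian coupling whose expected meeting time $T(w,\tilde w)$ is at most $M$ from every pair of states.}

\noindent\textbf{A2:} {\it $h(0)=0$, $h$ is continuously differentiable near $0$, and $A$ has the form (\ref{lsu}), where all eigenvalues of each $S_i$ have negative real parts.}

\noindent\textbf{A3:} {\it The step-sizes are positive and deterministic, and for all $i$ and $k$,
$$\gamma_{1,k}\le\eta,\qquad \gamma_{i+1,k}\le\eta\gamma_{i,k},\qquad \gamma_{i,k+1}\le\gamma_{i,k}\le(1+\eta\gamma_{N,k})\gamma_{i,k+1}.$$}

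Here $\eta>0$ is a sufficiently small constant, depending only on the problem data. The letters $C$ and $c$ denote positive constants that depend only on the problem data. In the finite-time statements they do not depend on $k$, the step-sizes, $\eta$, or the radius $\varrho$ introduced in Section~\ref{sec3}.

Condition A1(b) holds for Lipschitz updates. It also holds for the quantile update $\varphi-I\{Y(\theta)\le q\}$ when the distribution function of $Y(\theta)$ is Lipschitz in $(q,\theta)$. Condition A1(c) holds for every finite irreducible aperiodic chain, by running the copies independently until they meet, and for every chain with a one-step Doeblin condition. Independent inputs correspond to a one-point state space, in which case we say that there is \emph{no Markov state}. We call the noise \emph{Lipschitz} if there is no Markov state and the coupling in A1(b) also satisfies $E[|H-\tilde H|^2]\le M^2|x-\tilde x|^2$.

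Condition A3 allows constant step-sizes. For limit theorems we use \emph{polynomial step-sizes},
\begin{equation}\label{poly}
\gamma_{i,k}=\bar\gamma_i(k+k_0)^{-a_i},\qquad 0<a_1<\cdots<a_N\le1,\qquad \bar\gamma_N\ge1/\eta\ \text{ if }a_N=1.
\end{equation}
These satisfy A3 from some iteration on, and we restart the clock there. Put $\nu=1/\bar\gamma_N$ if $a_N=1$, and $\nu=0$ otherwise. Let $J$ be the projection matrix onto the last block.

\subsection{The Linearized Recursion}

The solution of $y_{k+1}=y_k+\Gamma_k(Ay_k+b_k)$ is $y_k=\Phi_ky_0+\sum_{j<k}G_{kj}b_j$, where
$$\Phi_k=(I+\Gamma_{k-1}A)\cdots(I+\Gamma_0A),\qquad G_{kj}=(I+\Gamma_{k-1}A)\cdots(I+\Gamma_{j+1}A)\Gamma_j.$$
Let $G^i_{kj}$ be the $i$th block row of $G_{kj}$. Let $|G|$ be the array with entries $|G_{kj}|$ for $j<k$ and zero otherwise. Define
$$\tau_k=\exp\Big(-4\eta\sum_{j<k}\gamma_{N,j}\Big),\qquad \delta_k=\max_{i<N}\Big(\frac{\gamma_{i+1,k}}{\gamma_{i,k}}\Big)^{1/2}.$$
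By A3, $\tau_k\le(\gamma_{i,k}/\gamma_{i,0})^4$ for every $i$.

Call a positive sequence $v$ \emph{slow} if $|\log(v_{k+1}/v_k)|\le10\eta\gamma_{N,k}$ for all $k$. The sequences $\gamma_{i,k}$, $\tau_k$, and $\delta_k$ are slow, and so are the sums, products, and powers of them that appear below.

For a nonnegative lower triangular array $f$, let $\langle f\rangle$ be the supremum, over slow $v$, of all row and column sums of $(f_{kj}v_j/v_k)$. This norm is submultiplicative. We have $fv\le\langle f\rangle v$ for slow $v$, and by Schur's test $\langle f\rangle$ bounds the norm of $f$ on square-summable sequences. If $f$ has zero diagonal, then for nonnegative sequences $d$ and $b$, iteration gives
\begin{equation}\label{absorb}
d\le fd+b\ \text{ and }\ \langle f\rangle\le\tfrac12\quad\Longrightarrow\quad d\le f'b,\ \text{ where } f'=\sum_{n\ge0}f^n\ \text{ and }\ \langle f'\rangle\le2.
\end{equation}

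The first lemma says that the response of the linear system is bounded uniformly, however widely the timescales are separated.

\begin{lemma}\label{lem:G}
Assume A2 and A3.

(i) We have $|\Phi_k|\le C\tau_k$ and $\langle|G|\rangle\le C$. For slow $v$ and $j<k$, $|G^i_{kj}|v_j\le C\gamma_{i,k}v_k$. For $1\le j<k$, $|G_{kj}|\le(1+C\eta)|G_{k,j-1}|$.

(ii) Let the step-sizes be polynomial, and let $v_k=(k+k_0)^{-a}$ with $0\le a\le a_N$. If $b_k/v_k\to b$, then $v_k^{-1}\sum_{j<k}G_{kj}b_j\to-(A+a\nu J)^{-1}b$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:G}.
\end{proof}

The second lemma justifies (\ref{ell}) for the linear system. It allows a growing noise scale $\sigma_k$, which we need only in Section~\ref{sec:spqo}. Either $\sigma_k=1$ and $a_0=0$, or the step-sizes are polynomial and $\sigma_k$ is proportional to $(k+k_0)^{a_0}$ with $0<a_0<a_N/2$.

\begin{lemma}\label{lem:lin}
Assume A2 and A3. Let $\{\xi_{k+1}\}$ be martingale differences with $E[\exp(c|\xi_{k+1}|^2/\sigma_k^2)\,|\,\F_k]\le2$, and put $y_k=\sum_{j<k}G_{kj}\xi_{j+1}$.

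(i) $\|y^i_k\|_\psi\le C\sigma_k\sqrt{\gamma_{i,k}}$ and $\|y^i_k-\ell^i_k\|_\psi\le C\delta_k\sigma_k\sqrt{\gamma_{i,k}}$.

(ii) Let the step-sizes be polynomial, and put $\Xi_j=\sigma_j^{-2}\mathrm{Cov}(\xi_{j+1}|\F_j)$. Suppose that, for a constant matrix $\Xi$,
\begin{equation}\label{lln}
\sum_{j<k}w_{kj}(\Xi_j-\Xi)\to0\quad\text{in probability}
\end{equation}
for all real weights with $\sup_k\sum_j|w_{kj}|<\infty$ and $\max_j|w_{kj}|\to0$. Then, conditionally on any event of positive probability, the vectors $y^i_k/(\sigma_k\sqrt{\gamma_{i,k}})$ converge jointly in distribution to independent $N(0,\Sigma_i)$ vectors, where
\begin{equation}\label{lyap}
S_i\Sigma_i+\Sigma_iS_i^T+I\{i=N\}(1-2a_0)\nu\Sigma_i+(L^{-1}\Xi L^{-T})_{ii}=0.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

\section{Convergence Results}\label{sec3}

Let $\B$ be the closed ball of radius $\varrho\le1$ about $0$, and let $\Pi$ be the projection onto it. Put $\omega(t)=\sup_{|x|\le t}|\nabla h(x)-A|$, so that $\omega(t)\to0$ as $t\to0$. Throughout, $\varrho$ is sufficiently small. The \emph{localized recursion} is
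\begin{equation}\label{loc}
x_{k+1}=x_k+\Gamma_k\big(H_{k+1}+A(x_k-\Pi x_k)\big),\qquad (H_{k+1},W_{k+1})\sim K(\Pi x_k,W_k).
\end{equation}
It coincides with (\ref{sa}) until the first exit from $\B$. Its mean field is $Ax+r(x)$, where the remainder $r(x)=h(\Pi x)-A\Pi x$ is bounded and $\omega(\varrho)$-Lipschitz.

We handle the Markov noise with the Poisson equation, as in Benveniste et al.\ (1990). Let $x,\tilde x\in\B$ and $w\ne\tilde w$. Couple $K(x,w)$ to $K(0,w)$, and $K(\tilde x,\tilde w)$ to $K(0,\tilde w)$, by A1(b), and join the two by A1(c). For $\varrho\le1/(4M^2)$, this gives a coupling of $K(x,w)$ and $K(\tilde x,\tilde w)$ with
\begin{equation}\label{meet}
E[T(W,\tilde W)]\le T(w,\tilde w)-1+2M^2\varrho\le\rho\,T(w,\tilde w),\qquad \rho:=1-\frac1{2M}.
\end{equation}
Note that $T=0$ on the diagonal and $1\le T\le M$ off it. Taking $x=\tilde x$ shows that $P_x^n(w,\cdot)$ and $P_x^n(\tilde w,\cdot)$ are within $M\rho^n$ in total variation, so $\pi_x$ exists and is unique. On bounded functions modulo constants, $I-P_x$ therefore has a uniformly bounded inverse. Both $P_x$ and $g(x,\cdot)$ are Lipschitz in $x$ by A1(b). Hence the equation
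\begin{equation}\label{poisson}
u(x,\cdot)-P_xu(x,\cdot)=g(x,\cdot)-h(x)
\end{equation}
has a solution, normalized to vanish at a fixed state, that is bounded and Lipschitz in $x\in\B$ uniformly in $w$. Extend it by $u(x,w)=u(\Pi x,w)$, and define
\begin{equation}\label{xi}
\xi_{k+1}=H_{k+1}-h(\Pi x_k)+u(x_k,W_{k+1})-u(x_k,W_k).
\end{equation}
These are martingale differences that satisfy the moment condition of Lemma~\ref{lem:lin} with $\sigma_k=1$.

The sequence $x_k+\Gamma_ku(x_k,W_k)$ solves the linear recursion with input $r(x_k)+\xi_{k+1}+e_{k+1}$, where
$$e_{k+1}=\Gamma_k^{-1}\Gamma_{k+1}u(x_{k+1},W_{k+1})-u(x_k,W_{k+1})-A\Gamma_ku(x_k,W_k).$$
Since $|e_{k+1}|\le C\gamma_{1,k}(1+|x_k|+|H_{k+1}|)$, Lemma~\ref{lem:G} gives, on every sample path,
\begin{align}
x_k&=\sum_{j<k}G_{kj}\xi_{j+1}+\sum_{j<k}G_{kj}r(x_j)+R_k,\label{rep}\\
|R_k|&\le C\tau_k|x_0|+C\gamma_{1,k}+C\sum_{j<k}|G_{kj}|\gamma_{1,j}\big(|x_j|+|H_{j+1}|\big).\label{Rk}
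\end{align}
If there is no Markov state, then $u=0$ and $R_k=\Phi_kx_0$.

\begin{theorem}\label{thm:local}
Assume A1--A3. The localized recursion satisfies $|x_k|\le C_0\tau_k|x_0|+Y_k$, where $C_0$ is a constant and $\|Y_k\|_\psi\le C\sqrt{\gamma_{1,k}}$. If $|x_0|\le\varrho/(2C_0)$, then (\ref{sa}) and (\ref{loc}) coincide through iteration $k$, except with probability at most $3\sum_{j\le k}\exp(-c\varrho^2/\gamma_{1,j})$.
\end{theorem}
\begin{proof}
By (\ref{rep}), (\ref{Rk}), A1(a), and Lemma~\ref{lem:lin}(i),
$$|x_k|\le\big(\omega(\varrho)+C\eta\big)\sum_{j<k}|G_{kj}||x_j|+C\tau_k|x_0|+Y'_k,\qquad \|Y'_k\|_\psi\le C\sqrt{\gamma_{1,k}}.$$
Apply (\ref{absorb}) on each sample path, and use that $\tau_k$ and $\sqrt{\gamma_{1,k}}$ are slow. The last claim follows from a union bound over the events $\{Y_j>\varrho/2\}$.
\end{proof}

The limit law needs nothing beyond A1--A3 and convergence of the iterates. For convergence of moments from an arbitrary starting point, we use a global form of the usual ODE conditions.

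\medskip
\noindent\textbf{A4:} {\it (a) For every $p$, $\|x_0\|_p<\infty$, and $\|H\|_p\le M_p(1+|x|)$ under every $K(x,w)$. The mean field is defined everywhere, is Lipschitz, and vanishes at $0$. Equation (\ref{poisson}) has a solution for all $x$ that is Lipschitz in $x$ uniformly in $w$, with $u(0,\cdot)$ bounded.

(b) Put $h^{(1)}=h$. For $i=1,\ldots,N$ and every $\theta=(x^{i+1},\ldots,x^N)$, the ODE $\dot y=h^{(i)}_i(y,\theta)$, given by the $i$th block of $h^{(i)}$, has an equilibrium $y^*_i(\theta)$. It is Lipschitz in $\theta$ and satisfies $|y(t)-y^*_i(\theta)|\le Me^{-t/M}|y(0)-y^*_i(\theta)|$. Here $h^{(i+1)}(\theta):=h^{(i)}(y^*_i(\theta),\theta)$.}

\medskip
Condition A4(b) covers nested strongly monotone problems and nested contractions in arbitrary norms.

\begin{theorem}\label{thm:global}
Assume A4 and polynomial step-sizes. Then the recursion (\ref{sa}) satisfies $\|x_k\|_p=O(\sqrt{\gamma_{1,k}})$ for every $p$, and $x_k\to0$ w.p.1.
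\end{theorem}
\begin{proof}
See Appendix~\ref{app:global}.
\end{proof}

\section{Convergence Rate Analysis}\label{sec4}

The difficulty lies in the middle term of (\ref{rep}). We know only that it is $o(\sqrt{\gamma_{1,k}})$, so it may dominate the fluctuations of all the slower blocks. The analysis has three steps. We first prove a concentration inequality for functions of the trajectory. We then apply it to this term to obtain the finite-time bound and the limit law. Finally, we compute the bias. Define
$$\varepsilon_k=\begin{cases}\tau_k&\text{if the noise is Lipschitz,}\\ \tau_k+\gamma_{1,k}&\text{otherwise.}\end{cases}$$
If $\|x_0\|_\psi\le1$, then Theorem~\ref{thm:local} and the bounds on $R_k$ give
\begin{equation}\label{Rpsi}
\|R_k\|_\psi\le C\varepsilon_k.
\end{equation}

\begin{theorem}\label{thm:conc}
Assume A1--A3, and let $\{x_k\}$ be the localized recursion with $\|x_0\|_\psi\le1$. Let $\Psi$ be a real function of $(x_0,\ldots,x_n)$ satisfying $|\Psi(x)-\Psi(\tilde x)|\le\sum_{k\le n}\lambda_k|x_k-\tilde x_k|$, where $\lambda_k\ge0$. Then
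$$\big\|\Psi-E[\Psi]\big\|_\psi\le C\Lambda,\qquad \Lambda:=\Big(\sum_k\lambda_k^2\Big)^{1/2}+\sum_k\lambda_k\varepsilon_k.$$
Replacing the law of $(x_0,W_0)$ by any other law with $\|x_0\|_\psi\le1$ changes $E[\Psi]$ by at most $C\sum_k\lambda_k\varepsilon_k$.
\end{theorem}

\begin{proof}
Let $P$ be the law of the path $(x_0,W_0,H_1,W_1,\ldots,H_n,W_n)$. Fix an event $\Ev$ with $P(\Ev)=e^{-s^2}$, where $s\ge0$, and put $Q=P(\cdot\,|\Ev)$. H\"older's inequality with $p=1+s^2$ shows that
\begin{equation}\label{tilt}
E_Q[|Y|]\le e(1+s)\|Y\|_\psi
\end{equation}
for every random variable $Y$. Let $Q_k$ be the conditional law of $(H_{k+1},W_{k+1})$ given the past under $Q$, and let $K_k=K(\Pi x_k,W_k)$. Put $\iota_k=(E_Q[\KL(Q_k\|K_k)])^{1/2}$. The chain rule for relative entropy gives
\begin{equation}\label{chain}
\sum_k\iota_k^2\le\KL(Q\|P)=s^2.
\end{equation}

\emph{Step 1: the coupling.} We construct a path $x$ with law $Q$ together with an ordinary run $\tilde x$ of (\ref{loc}), which may have any initial law with $\|\tilde x_0\|_\psi\le1$. Given the joint past at iteration $k$, draw three pairs,
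$$(H_{k+1},W_{k+1})\sim Q_k,\qquad (H',W')\sim K_k,\qquad (\tilde H_{k+1},\tilde W_{k+1})\sim K(\Pi\tilde x_k,\tilde W_k).$$
Couple the first two maximally. Couple the last two by A1(b) if $W_k=\tilde W_k$, and by (\ref{meet}) otherwise. The first pair updates $x$ and the third updates $\tilde x$, so both paths have the required laws.

Let $B_k$ be the event that the first two pairs differ. Conditionally on the joint past,
\begin{equation}\label{pinsker}
E\big[(1+|H_{k+1}|+|H'|)I\{B_k\}\big]\le\int(1+|H|)\,d|Q_k-K_k|\le C\sqrt{\KL(Q_k\|K_k)}.
\end{equation}
The second inequality is the weighted Pinsker inequality of Bolley and Villani (2005). To verify it, take $f=(1+|H|)\sgn(dQ_k/dK_k-1)$, which is sub-Gaussian under $K_k$ by A1(a). The variational formula for relative entropy gives $\int f\,d(Q_k-K_k)\le Ct+\KL(Q_k\|K_k)/t$ for all $t>0$, and we optimize over $t$.

Put $z_k=x_k-\tilde x_k$, $d_k=E[|z_k|]$, and $p_k=E[T(W_k,\tilde W_k)]$. By A1(b), (\ref{meet}), and (\ref{pinsker}), we have $p_{k+1}\le\rho p_k+C(d_k+\iota_k)$. Let $V_{kj}=\rho^{k-1-j}$ for $j<k$, and zero otherwise. For small $\eta$ we have $\langle V\rangle\le C$ and $\rho^k\le\tau_k$. Therefore
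\begin{equation}\label{pk}
p\le M\tau+CV(d+\iota).
\end{equation}

Let $\xi'_{k+1}$ be (\ref{xi}) with $(H',W')$ in place of $(H_{k+1},W_{k+1})$. Then $E[|\xi_{k+1}-\xi'_{k+1}|]\le C\iota_k$ by (\ref{pinsker}). Moreover, $\zeta_{k+1}:=\xi'_{k+1}-\tilde\xi_{k+1}$ is a martingale difference for the joint history. The identity (\ref{rep}) holds pathwise for both runs. Subtracting, and using (\ref{Rpsi}) and (\ref{tilt}), we obtain
\begin{equation}\label{dk}
d_k\le\sum_{j<k}|G_{kj}|\big(\omega(\varrho)d_j+C\iota_j\big)+C(1+s)\varepsilon_k+\mathcal M_k,\qquad \mathcal M_k:=E\Big|\sum_{j<k}G_{kj}\zeta_{j+1}\Big|.
\end{equation}

\emph{Step 2: the martingale term for general noise.} If $W_k=\tilde W_k$, then
$$|\zeta_{k+1}|\le|H'-\tilde H_{k+1}|+C|\Pi x_k-\Pi\tilde x_k|+C\,I\{W'\ne\tilde W_{k+1}\},$$
so the conditional second moment of $\zeta_{k+1}$ is at most $C|z_k|$. If $W_k\ne\tilde W_k$, it is at most $C$. Thus $E[|\zeta_{k+1}|^2]\le C(d_k+p_k)$. Since $|G_{kj}|\le C\gamma_{1,k}$, for every $\kappa>0$,
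\begin{equation}\label{rough}
\mathcal M_k\le\Big(C\gamma_{1,k}\sum_{j<k}|G_{kj}|(d_j+p_j)\Big)^{1/2}\le\kappa\sum_{j<k}|G_{kj}|(d_j+p_j)+\frac{C\gamma_{1,k}}{\kappa}.
\end{equation}

\emph{Step 3: the martingale term for Lipschitz noise.} In this case we must avoid the last term of (\ref{rough}). The conditional second moment of $\zeta_{k+1}$ is now at most $C|z_k|^2$. By Lenglart's inequality, a real martingale started at zero has first absolute moment at most three times the expected square root of its predictable variation. Hence
$$\mathcal M_k\le CE\Big[\Big(\sum_{j<k}|G_{kj}|^2|z_j|^2\Big)^{1/2}\Big].$$
Put $b_0=|z_0|$ and $b_l=\sqrt\eta\,|z_{l-1}|+|z_l-z_{l-1}|$ for $l\ge1$. By induction, $|z_j|\le\sum_{l\le j}(1-\sqrt\eta)^{j-l}b_l$. Minkowski's inequality and the last bound of Lemma~\ref{lem:G}(i) give
$$\Big(\sum_{j<k}|G_{kj}|^2|z_j|^2\Big)^{1/2}\le\sum_{l<k}b_l\Big(\sum_{l\le j<k}|G_{kj}|^2(1-\sqrt\eta)^{2(j-l)}\Big)^{1/2}\le C\eta^{-1/4}\sum_{l<k}|G_{kl}|b_l.$$
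For $l\ge1$, (\ref{loc}), A1(b), and (\ref{pinsker}) yield $E[b_l]\le C\sqrt\eta\,(d_{l-1}+\iota_{l-1})$. Also $E[b_0]\le C(1+s)$ and $|G_{k0}|\le C\eta\tau_k$. It follows that
\begin{equation}\label{smooth}
\mathcal M_k\le C\eta^{1/4}\sum_{j<k}|G_{kj}|(d_j+\iota_j)+C(1+s)\tau_k.
\end{equation}

\emph{Step 4: conclusion.} Substitute into (\ref{dk}) either (\ref{rough}) and (\ref{pk}), with $\kappa$ a small constant, or (\ref{smooth}). In both cases, for small $\varrho$ and $\eta$,
$$d\le fd+\bar f\iota+C(1+s)\varepsilon,\qquad \langle f\rangle\le\tfrac12,\qquad \langle\bar f\rangle\le C.$$
By (\ref{absorb}), Schur's test, and (\ref{chain}),
\begin{equation}\label{transport}
d_k\le d'_k+C(1+s)\varepsilon_k,\qquad\text{where}\quad\sum_k(d'_k)^2\le Cs^2.
\end{equation}
The Cauchy--Schwarz inequality now gives
$$\big|E_Q[\Psi]-E[\Psi(\tilde x)]\big|\le Cs\Big(\sum_k\lambda_k^2\Big)^{1/2}+C(1+s)\sum_k\lambda_k\varepsilon_k.$$
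Taking $s=0$ proves the second claim. For the first, give $\tilde x$ the law $P$ and take $\Ev=\{\Psi-E[\Psi]\ge t\}$, if this event has positive probability. Then $t\le C(1+s)\Lambda$, so $P(\Ev)\le\exp(-(t/(C\Lambda)-1)^2)$ for $t\ge C\Lambda$. The same holds for $-\Psi$, and integrating the tails completes the proof.
\end{proof}

We can now state the finite-time decoupling result.

\begin{theorem}\label{thm:finite}
Assume A1--A3, and let $\{x_k\}$ be the localized recursion with $\|x_0\|_\psi\le1$. Then, for all $i$ and $k$,
\begin{align*}
\big\|x^i_k-E[x^i_k]\big\|_\psi&\le C\big(\sqrt{\gamma_{i,k}}+\varepsilon_k\big),\\
\big\|x^i_k-E[x^i_k]-\ell^i_k\big\|_\psi&\le C\Big(\big(\omega(\varrho)+\delta_k\big)\sqrt{\gamma_{i,k}}+\varepsilon_k\Big).
\end{align*}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:conc} to each coordinate of $\Psi^i_k:=\sum_{j<k}G^i_{kj}r(x_j)$, with $\lambda_j=\omega(\varrho)|G^i_{kj}|$. Lemma~\ref{lem:G}(i) gives $\sum_j|G^i_{kj}|^2\le C\gamma_{i,k}$ and $\sum_j|G^i_{kj}|\varepsilon_j\le C\varepsilon_k$. Thus
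\begin{equation}\label{Psi}
\big\|\Psi^i_k-E[\Psi^i_k]\big\|_\psi\le C\omega(\varrho)\big(\sqrt{\gamma_{i,k}}+\varepsilon_k\big).
\end{equation}
Combine this with (\ref{rep}), (\ref{Rpsi}), and Lemma~\ref{lem:lin}(i).
\end{proof}

By Theorem~\ref{thm:local}, the corresponding tail bounds hold for the original recursion started near the root, with the same centering and with the exit probability given there added. The factor $\omega(\varrho)+\delta_k$ can be made arbitrarily small, so the second bound identifies the leading constant as well as the rate. This leads to the main theorem.

\begin{theorem}\label{thm:clt}
Assume A1, A2, and polynomial step-sizes. Suppose that $a_N<2a_1$ or that the noise is Lipschitz. Let $m_k$ be the mean of the localized recursion started at $x_0=0$ and a fixed noise state. Let $\Xi=\lim_nn^{-1}\mathrm{Cov}(H_1+\cdots+H_n)$, computed with the iterate frozen at $0$, and let $\Sigma_i$ solve (\ref{lyap}) with $a_0=0$.

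(i) For any run of (\ref{sa}) with $P(x_k\to0)>0$, the limit law (\ref{main}) holds conditionally on $\{x_k\to0\}$, with independent $Z^i\sim N(0,\Sigma_i)$.

(ii) If A4 also holds, then (\ref{main}) holds unconditionally, with convergence of all moments. In particular,
$$E\big[|x^i_k|^2\big]=|m^i_k|^2+\gamma_{i,k}\operatorname{tr}\Sigma_i+o\big(|m^i_k|^2+\gamma_{i,k}\big).$$
\end{theorem}

\begin{proof}
Fix $n$, and let $\bar x$ be the localized recursion started at iteration $n$ from $(\Pi x_n,W_n)$. It uses the samples of (\ref{sa}) as long as $x_n,x_{n+1},\ldots$ remain in $\B$, and fresh samples afterwards. On the event $\Ev_n=\{x_k\in\B\text{ for all }k\ge n\}$, we have $\bar x_k=x_k$ for all $k\ge n$.

We apply the earlier results with the clock started at $n$. Then $\tau_k\le(\gamma_{N,k}/\gamma_{N,n})^4$, so either hypothesis gives $\varepsilon_k=o(\sqrt{\gamma_{N,k}})$. By Theorem~\ref{thm:local}, the run defining $m_k$ has sub-Gaussian norm at most one at iteration $n$. The second claim of Theorem~\ref{thm:conc} therefore gives
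\begin{equation}\label{center}
|E[\bar x_k]-m_k|\le C\varepsilon_k.
\end{equation}

Next we show that the centered remainder is negligible. For $0<t\le\varrho$, let $\Pi_t$ be the projection onto the ball of radius $t$, and split $r=r\circ\Pi_t+(r-r\circ\Pi_t)$. The first part is $\omega(t)$-Lipschitz, so its contribution satisfies (\ref{Psi}) with $\omega(t)$ in place of $\omega(\varrho)$. The second part is bounded and vanishes when $|x|\le t$. By Theorem~\ref{thm:local}, $P(|\bar x_j|>t)$ decays faster than any power of $j$, so by Lemma~\ref{lem:G} this part contributes $O(\gamma_{N,k})$ in $L^2$. Letting $k\to\infty$ and then $t\to0$, we obtain from (\ref{rep}), (\ref{Rpsi}), and (\ref{center}) that
\begin{equation}\label{approx}
\Big\|\bar x^i_k-m^i_k-\sum_{n\le j<k}G^i_{kj}\xi_{j+1}\Big\|_2=o(\sqrt{\gamma_{i,k}}).
\end{equation}

We now verify (\ref{lln}) for the run $\bar x$, whose noise state we denote by $\bar W_j$. Let $\Xi(x,w)$ be the covariance of $H+u(x,W)$ under $K(\Pi x,w)$. Then $\Xi_j=\Xi(\bar x_j,\bar W_j)$, and summing (\ref{xi}) with the iterate frozen shows that $\Xi=\int\Xi(0,w)\pi_0(dw)$. By A1(b), $|\Xi(x,w)-\Xi(0,w)|\le C|x|^{1/2}$. It therefore suffices to treat $\sum_jw_{kj}f(\bar W_j)$ for a bounded $f$ with $\pi_0(f)=0$. For $j\le l$, telescoping gives
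$$E[f(\bar W_l)|\F_j]=P_0^{l-j}f(\bar W_j)+\sum_{t=j}^{l-1}E\big[(P_{\Pi\bar x_t}-P_0)P_0^{l-1-t}f(\bar W_t)\,\big|\,\F_j\big].$$
Hence $|E[f(\bar W_j)f(\bar W_l)]|\le C\rho^{l-j}+C\sum_{n\le t<l}\rho^{l-t}E[|\bar x_t|]$, and the last sum tends to zero as $l\to\infty$. So the weighted sum tends to zero in $L^2$.

Lemma~\ref{lem:lin}(ii) and (\ref{approx}) now give (\ref{main}) conditionally on $\Ev_n\cap\{x_k\to0\}$. These events increase to $\{x_k\to0\}$, which proves (i).

For (ii), take $n=\lceil\sqrt k\,\rceil$. The constants in Theorem~\ref{thm:finite} and (\ref{center}) do not depend on $n$, and $(\gamma_{N,k}/\gamma_{N,n})^4=O(\gamma_{N,k}^2)$. Thus $\|\bar x^i_k-m^i_k\|_\psi=O(\sqrt{\gamma_{i,k}})$. By Theorem~\ref{thm:global} and Markov's inequality, $P(\Ev_n^c)$ decays faster than any power of $k$. By H\"older's inequality, so does $\|x_k-\bar x_k\|_p$. The left side of (\ref{main}) is therefore bounded in every $L^p$. Since $x_k\to0$ w.p.1, (ii) follows from (i).
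\end{proof}

The classical condition $\sum_k\gamma_{1,k}^2<\infty$ means $a_1>1/2$, which implies $a_N<2a_1$. Part (i) uses no property of the algorithm away from the root. In particular, it applies to algorithms that project onto a closed convex set containing the root in its interior.

\begin{theorem}\label{thm:bias}
Under the conditions of Theorem~\ref{thm:clt}, $m_k=o(\sqrt{\gamma_{1,k}})$. If $h(x)-Ax=O(|x|^\varsigma)$ for some $\varsigma\in(1,2]$, then $m_k=O(\gamma_{1,k}^{\varsigma/2})$. Suppose in addition that $t^{-\varsigma}(h(tx)-tAx)\to r_\infty(x)$ locally uniformly as $t\downarrow0$, and that either $\varsigma<2$ or there is no Markov state. Then
$$\gamma_{1,k}^{-\varsigma/2}\,m_k\ \to\ -\Big(A+\frac{\varsigma a_1\nu}2J\Big)^{-1}E\big[r_\infty(Z^1,0,\ldots,0)\big].$$
\end{theorem}
\begin{proof}
For the run defining $m_k$, (\ref{rep}) gives $m_k=\sum_{j<k}G_{kj}E[r(x_j)]+E[R_k]$. The last term is $O(\gamma_{1,k})$, and it vanishes if there is no Markov state. By Theorem~\ref{thm:local}, $x_j/\sqrt{\gamma_{1,j}}$ is bounded in every $L^p$. Hence $E[|r(x_j)|]$ is $o(\sqrt{\gamma_{1,j}})$ in general, and is $O(\gamma_{1,j}^{\varsigma/2})$ under the additional bound. Lemma~\ref{lem:G} gives the first two claims.

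By the first claim, (\ref{approx}), and Lemma~\ref{lem:lin}, $x_j/\sqrt{\gamma_{1,j}}\Rightarrow(Z^1,0,\ldots,0)$. Uniform integrability then yields $\gamma_{1,j}^{-\varsigma/2}E[r(x_j)]\to E[r_\infty(Z^1,0,\ldots,0)]$, and Lemma~\ref{lem:G}(ii) completes the proof.
\end{proof}

If $a_N<\varsigma a_1$, the bias is negligible and (\ref{main}) holds with $m_k=x^*$. For $\varsigma=2$, this gives an $N$-timescale counterpart of the CLTs of Mokkadem and Pelletier (2006) and Hu, Doshi, and Eun (2024). If $a_N>\varsigma a_1$ and the last block of the limit above is nonzero, the slow MSE has the larger order $\gamma_{1,k}^\varsigma$ found by Sarkar and Aggarwal (2026). Theorem~\ref{thm:clt} shows that the variance and the limit law are nevertheless those of the linear problem.

\section{Examples}\label{sec5}

\subsection{Sharpness of the Conditions}

Theorem~\ref{thm:clt} assumes a continuous derivative and, unless the noise is Lipschitz, the condition $a_N<2a_1$. Without either one, even the order of the fluctuations can be wrong.

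\begin{proposition}\label{prop:sharp}
Let $N=2$. In each of the following cases, there is a recursion with polynomial step-sizes and a random initial point that converges to $0$ w.p.1, but for which $(x^2_k-m_k)/\sqrt{\gamma_{2,k}}$ is not tight for any deterministic sequence $m_k$.

(i) The exponents $0<a_1<a_2\le1$ are arbitrary, A1 and A4 hold, the noise is Lipschitz, and $h$ is differentiable at $0$ with $A=-I$.

(ii) The exponents satisfy $0<2a_1<a_2\le1$, A1 and A2 hold, and there is no Markov state.
\end{proposition}

\begin{proof}
Write $(x_k,y_k)$ for the two scalar blocks, and take $k_0$ so large that all step-sizes are below $1/2$.

(i) Choose $1<\varsigma<a_2/a_1$. With independent standard normal $\xi_k$, let
\begin{align*}
x_{k+1}&=x_k+\gamma_{1,k}(-x_k+\xi_{k+1}),\\
y_{k+1}&=y_k+\gamma_{2,k}\big(-y_k+2\sgn(y_k)\min\{|y_k|,|x_k|^\varsigma,1\}\big).
\end{align*}
Start from $x_0=0$ and $y_0=\pm1$ with equal probability. The mean field is Lipschitz and equals $-(x,y)+O(|x|^\varsigma)$. The two ODEs in A4(b) are $\dot x=-x$ and $\dot y=-y$, so Theorem~\ref{thm:global} gives convergence.

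The law of $y_k$ is symmetric, so tightness under any centering would imply that $y_k/\sqrt{\gamma_{2,k}}$ is tight. We have $x_k/\sqrt{\gamma_{1,k}}\Rightarrow N(0,1/2)$ and $\varsigma a_1<a_2$. The event $\{|y_k|\le\min(|x_k|^\varsigma,1)\}$ would then have probability tending to one. The ratio $|y_{k+1}|/|y_k|$ equals $1+\gamma_{2,k}$ on this event, and is always at least $1-\gamma_{2,k}$. Since $\sum_k\gamma_{2,k}=\infty$, we would get $E[\log|y_k|]\to\infty$. This contradicts the bound $|y_k|\le2$, which holds by induction.

(ii) Choose $1<\varsigma<a_2/(2a_1)$, and write $\gamma_k=\gamma_{1,k}=(k+k_0)^{-a_1}$. With independent $\upsilon_k$ uniform on $[0,1]$, let
\begin{align*}
x_{k+1}&=x_k+\gamma_kH_{k+1},\qquad H_{k+1}=-\sgn(x_k)I\{\upsilon_{k+1}<|x_k|\},\\
y_{k+1}&=y_k+\gamma_{2,k}(-y_k+|x_k|^\varsigma).
\end{align*}
Near $0$ the mean field is $(-x,-y+|x|^\varsigma)$, and A1(b) holds by using a common $\upsilon$. Start from $(0,0)$ or $(\gamma_0/2,1)$ with equal probability. The sequence $\max(|x_k|,\gamma_k)$ is nonincreasing, and $E[x_{k+1}^2]\le(1-2\gamma_k)E[x_k^2]+\gamma_k^2$. So $x_k\to0$, and hence $y_k\to0$, w.p.1.

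From the first starting point, $y_k=0$ for all $k$. For the second, put $b_j=1/\gamma_j-1/\gamma_{j-1}$ and $\xi_{j+1}=H_{j+1}+x_j$, which is a bounded martingale difference. Because $H_{j+1}$ is an integer, $x_k/\gamma_k-1/2$ differs by an integer from
$$\sum_{j=1}^kb_jx_j=\sum_{j=1}^kb_j\xi_{j+1}-\sum_{j=1}^k\frac{b_j}{\gamma_j}(x_{j+1}-x_j).$$
Since $a_1<1/2$, we have $\sum_jb_j^2\to0$ as $k_0\to\infty$. With $n=j+k_0$, the coefficient $b_j/\gamma_j=n^{2a_1}(1-(1-1/n)^{a_1})$ decreases to zero, as its binomial series shows. Apply Doob's inequality to the first sum and summation by parts to the second. For large $k_0$, the display is then at most $1/4$ in absolute value for all $k$, with probability at least $1/2$.

On this event $|x_k|\ge\gamma_k/4$ for all $k$, and by induction $y_k\ge(\gamma_k/4)^\varsigma$. Thus $y_k=0$ with probability $1/2$, and $y_k\ge(\gamma_k/4)^\varsigma$ with probability at least $1/4$. Since $\gamma_k^\varsigma/\sqrt{\gamma_{2,k}}\to\infty$, no centering gives tightness.
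\end{proof}

The second example explains the term $\gamma_{1,k}$ in $\varepsilon_k$. A recursion with discrete updates can remember its position modulo its step-size forever, and a slower recursion can detect that position.

\subsection{Black-box Quantile Optimization}\label{sec:spqo}

Let $Y(\theta)$, $\theta\in\Theta\subset\mathbb R^d$, be a black-box output with distribution function $F(\cdot;\theta)$, density $f(\cdot;\theta)$, and $\varphi$-quantile $q(\theta)$. The set $\Theta$ is compact and convex. The SPQO algorithm of Hu, Song, and Fu (2023) minimizes $q(\theta)$ by
\begin{align*}
D_{k+1}&=D_k+\beta_k\frac{I^-_k-I^+_k}{2\bar c_k}\Delta_k,\qquad I^\pm_k=I\{Y(\theta_k\pm\bar c_k\Delta_k)\le q_k\pm\bar c_kD_k^T\Delta_k\},\\
q_{k+1}&=q_k+\gamma_k\big(\varphi-I\{Y(\theta_k)\le q_k\}\big),\\
\theta_{k+1}&=\Pi_\Theta(\theta_k-\alpha_kD_k).
\end{align*}
Here $\Delta_k$ is a vector of independent random signs, $\bar c_k=c_k/\max\{1,|D_k|/\sqrt d\}$, and the three evaluations are independent. Let $(\beta_k,\gamma_k,\alpha_k)$ be polynomial step-sizes with exponents $(a_1,a_2,a_3)$, and let $c_k$ be proportional to $(k+k_0)^{-a_0}$. The step-size conditions of that paper are
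\begin{equation}\label{hsf}
a_0>0,\qquad \tfrac12+a_0<a_1<a_2<a_3\le1.
\end{equation}
Its ODE analysis supplies the convergence assumed below when $q$ is strictly convex. Its bound on the mean absolute error is $O(\alpha_k/\gamma_k+c_k^2+\sqrt{\beta_k}/c_k)$, which is at best close to $k^{-1/4}$.

\begin{theorem}\label{thm:spqo}
Let $\theta^*$ be an interior minimizer of $q$ with positive definite Hessian $\mathcal H$. Put $q^*=q(\theta^*)$ and $f_*=f(q^*;\theta^*)$. Assume that $f_*>0$, that $F$ is three times continuously differentiable near $(q^*,\theta^*)$, that (\ref{hsf}) holds, and that $(D_k,q_k,\theta_k)\to(0,q^*,\theta^*)$ w.p.1. Then
$$\theta_k-\theta^*=c_k^2\big(b+o(1)\big)+\frac{\sqrt{\alpha_k}}{c_k}Z_k\quad\text{w.p.1},\qquad Z_k\Rightarrow N(0,\Sigma),$$
where, with $\Upsilon=E\big[\nabla^3_\theta F(q^*;\theta^*)[\Delta,\Delta,\Delta]\,\Delta\big]$,
$$b=\frac1{6f_*}(\mathcal H-2a_0\nu I)^{-1}\Upsilon,\qquad \Sigma=\frac{\varphi(1-\varphi)}{2f_*^2}\big(2\mathcal H-(1-2a_0)\nu I\big)^{-1}.$$
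\end{theorem}

\begin{proof}
Put $x_k=(D_k,q_k-q^*,\theta_k-\theta^*)$ and
$$h=\big(-f(q;\theta)D-\nabla_\theta F(q;\theta),\ \ \varphi-F(q;\theta),\ \ -D\big).$$
Differentiating $F(q(\theta);\theta)=\varphi$ twice shows that $\nabla_\theta F=0$ and $\nabla^2_\theta F=-f_*\mathcal H$ at the root. Hence
$$A=\begin{pmatrix}-f_*I&-\nabla_\theta f&f_*\mathcal H\\0&-f_*&0\\-I&0&0\end{pmatrix},\qquad S=\mathrm{diag}(-f_*I,-f_*,-\mathcal H),$$
and the last block row of $L^{-1}$ is $(-I/f_*,\ \nabla_\theta f/f_*^2,\ I)$.

Let $\xi_{k+1}$ be the unprojected update direction minus its conditional mean, multiplied by $I\{|x_k|\le1\}$. Then $|\xi_{k+1}|\le C/c_k$. The conditional probability that $I^+_k\ne I^-_k$ tends to $2\varphi(1-\varphi)$ for each value of $\Delta_k$. Therefore, boundedly and w.p.1,
$$c_k^2\,\mathrm{Cov}(\xi_{k+1}|\F_k)\to\mathrm{diag}\big(\tfrac12\varphi(1-\varphi)I,\,0,\,0\big).$$
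Condition (\ref{hsf}) implies $a_0<a_3/2$, so Lemma~\ref{lem:lin} applies with $\sigma_k=1/c_k$. Put $y_k=\sum_{j<k}G_{kj}\xi_{j+1}$. Its last block, multiplied by $c_k/\sqrt{\alpha_k}$, converges in distribution to $N(0,\Sigma)$. By the Borel--Cantelli lemma, $|y_k|=O(k^\epsilon\sqrt{\beta_k}/c_k)$ w.p.1 for every $\epsilon>0$.

Define $b_k$ by $x_{k+1}=x_k+\Gamma_k(Ax_k+\xi_{k+1}+b_k)$. On almost every path, the projection is eventually inactive and $\bar c_k=c_k$. A third-order expansion of $F$, together with $E[\Delta\Delta^T]=I$ and $D_k\to0$, then gives
\begin{equation}\label{bk}
b_k=c_k^2\big((-\Upsilon/6,0,0)+o(1)\big)+O(|x_k|^2).
\end{equation}
In particular, for any $\kappa>0$ there is a finite random $C'$ such that $|b_k|\le\kappa|x_k|+C'c_k^2$ for all $k$. Applying (\ref{absorb}) pathwise to $x_k=\Phi_kx_0+y_k+\sum_{j<k}G_{kj}b_j$ yields $|x_k|=O(c_k^2+k^\epsilon\sqrt{\beta_k}/c_k)$.

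By (\ref{hsf}), $a_1-2a_0>a_3/2-a_0$. So for small $\epsilon$ the last term of (\ref{bk}) is $o(c_k^2)+o(\sqrt{\alpha_k}/c_k)$. Lemma~\ref{lem:G}(ii) now gives
$$x_k=y_k+c_k^2\big((A+2a_0\nu J)^{-1}(\Upsilon/6,0,0)+o(1)\big)+o(\sqrt{\alpha_k}/c_k)\quad\text{w.p.1}.$$
Since $A+2a_0\nu J=L(S+2a_0\nu J)U$, the last block is the stated expansion.
\end{proof}

The step-sizes $\beta_k$ and $\gamma_k$ do not appear in the limit. With $a_3=1$, $a_0=1/6$, and any $2/3<a_1<a_2<1$, the scaled error $k^{1/3}(\theta_k-\theta^*)$ has a nondegenerate normal limit. The exponent $1/3$ is minimax optimal for objectives with three bounded derivatives, already under additive Gaussian noise (Polyak and Tsybakov 1990), where minimizing a quantile is the same as minimizing the mean. With the previously recommended value $a_0=1/8$ and $a_3$ near one, the error is dominated by the bias, and has exact order $k^{-1/4}$ whenever $\Upsilon\ne0$.

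The same proof applies to SDQO, the coordinatewise version in the same paper. The matrix $\Sigma$ is unchanged, and $\Upsilon$ is replaced by the vector with entries $\partial^3F/\partial\theta_i^3$.

\section{Conclusions}\label{sec6}

For any number of timescales, each recursion of a nonlinear SA algorithm fluctuates like a single linear recursion run at its own step-size. To leading order, the nonlinearity only shifts the center of these fluctuations. This holds for continuously differentiable mean fields and the classical step-sizes, including discontinuous updates and controlled Markov noise. The counterexamples show that neither the smoothness nor the step-size condition can be removed.

The results have some limits. The finite-time constants are not explicit, and for $a_N=1$ we have not sought the smallest admissible $\bar\gamma_N$. Theorem~\ref{thm:spqo} gives a limit law and does not assert convergence of moments. Questions left open include (i) the boundary case $a_N=2a_1$ for noise that is not Lipschitz; (ii) Markov noise that is not uniformly ergodic, as in a queue observed along a single trajectory; and (iii) roots on the boundary of the constraint set.

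\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Benveniste A, M\'etivier M, Priouret P (1990) \emph{Adaptive Algorithms and Stochastic Approximations} (Springer).
\item Bolley F, Villani C (2005) Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Ann.\ Fac.\ Sci.\ Toulouse Math.} 14:331--352.
\item Borkar VS (1997) Stochastic approximation with two time scales. \emph{Systems Control Lett.} 29:291--294.
\item Chandak S (2025) $O(1/k)$ finite-time bound for non-linear two-time-scale stochastic approximation. Preprint.
\item Chen Z, Maguluri ST (2026) Non-asymptotic convergence of stochastic iterative algorithms: A Lyapunov framework. arXiv:2605.31309.
\item Chow Y, Ghavamzadeh M, Janson L, Pavone M (2018) Risk-constrained reinforcement learning with percentile risk criteria. \emph{J.\ Mach.\ Learn.\ Res.} 18.
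\item Deb R, Bhatnagar S (2021) $N$-timescale stochastic approximation: Stability and convergence. Preprint.
\item Djellout H, Guillin A, Wu L (2004) Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann.\ Probab.} 32:2702--2732.
\item Doan TT (2023) Nonlinear two-time-scale stochastic approximation: Convergence and finite-time performance. \emph{IEEE Trans.\ Automat.\ Control} 68.
\item Fathi M, Frikha N (2013) Transport-entropy inequalities and deviation estimates for stochastic approximation schemes. \emph{Electron.\ J.\ Probab.} 18.
\item Hall P, Heyde CC (1980) \emph{Martingale Limit Theory and Its Application} (Academic Press).
\item Han Y, Li X, Zhang Z (2024) Finite-time decoupled convergence in nonlinear two-time-scale stochastic approximation. arXiv:2401.03893.
\item Haque SU, Khodadadian S, Maguluri ST (2024) Tight finite time bounds of two-time-scale linear stochastic approximation with Markovian noise. arXiv:2401.00364.
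\item Hu J, Doshi V, Eun DY (2024) Central limit theorem for two-timescale stochastic approximation with Markovian noise: Theory and applications. arXiv:2401.09339.
\item Hu J, Song M, Fu MC (2023) Quantile optimization via multiple timescale local search for black-box functions. arXiv:2308.07607.
\item Jiang J, Heidergott B, Hu J, Peng Y (2025) Stochastic approximation methods for distortion risk measure optimization. arXiv:2510.04563.
\item Kaledin M, Moulines E, Naumov A, Tadic V, Wai HT (2020) Finite time analysis of linear two-timescale stochastic approximation with Markovian noise. \emph{Conference on Learning Theory}, 2144--2203.
\item Konda VR, Tsitsiklis JN (2004) Convergence rate of linear two-time-scale stochastic approximation. \emph{Ann.\ Appl.\ Probab.} 14:796--819.
\item Lamouri DR, Baudry D, Gast N (2026) The bias of nonlinear two-time-scale stochastic approximation under constant step-sizes. arXiv:2609.20409.
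\item Leslie DS, Collins EJ (2003) Convergent multiple-timescales reinforcement learning algorithms in normal form games. \emph{Ann.\ Appl.\ Probab.} 13:1231--1251.
\item Madhusudanarao ACh, Singh R (2026) Stationary bias and extrapolation in nonlinear two-timescale stochastic approximation. arXiv:2610.10246.
\item Marton K (1996) Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration. \emph{Ann.\ Probab.} 24:857--866.
\item Mokkadem A, Pelletier M (2006) Convergence rate and averaging of nonlinear two-time-scale stochastic approximation algorithms. \emph{Ann.\ Appl.\ Probab.} 16:1671--1702.
\item Polyak BT, Tsybakov AB (1990) Optimal order of accuracy of search algorithms in stochastic optimization. \emph{Problems Inform.\ Transmission} 26:126--133.
\item Sarkar D, Aggarwal V (2026) Nonlinear two-time-scale stochastic approximation: A sharp phase transition and how to beat it. arXiv:2606.14488.
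\item Shen H, Chen T (2022) A single-timescale analysis for stochastic approximation with multiple coupled sequences. \emph{Advances in Neural Information Processing Systems} 35.
\item Singh R, Borkar VS, Moulines E (2026) Finite-time concentration and convergence rates for projected two-time-scale stochastic approximation with Markov noise. arXiv:2609.34791.
\item Zeng S, Doan TT (2024) Accelerated multi-time-scale stochastic approximation: Optimal complexity and applications in reinforcement learning and multi-agent games. Preprint.
\end{list}}

\appendix

\section{Proof of Lemma~\ref{lem:G}}\label{app:G}

We use triangular coordinates, in the spirit of Konda and Tsitsiklis (2004). By Lyapunov's theorem, there are invertible matrices $\mathsf R_i$ and a constant $\mu>0$ such that $\tilde S_i=\mathsf R_iS_i\mathsf R_i^{-1}$ satisfies $|I+\gamma\tilde S_i|\le1-\mu\gamma$ for all small $\gamma\ge0$. For $t\in(0,1)$, put $\mathsf D=\mathrm{diag}(t\mathsf R_1,\ldots,t^N\mathsf R_N)$ and $\mathsf T=\mathsf DU$. In the coordinates $z=\mathsf Ty$, the linear recursion is
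$$z_{k+1}=z_k+\Gamma_k\big(\mathsf T_kLS\mathsf D^{-1}z_k+\mathsf T_kb_k\big),\qquad \mathsf T_k=\mathsf D\,\Gamma_k^{-1}U\Gamma_k.$$
The matrix $\mathsf DLS\mathsf D^{-1}$ is block lower triangular, with diagonal blocks $\tilde S_i$ and other blocks $O(t)$. By A3, $\Gamma_k^{-1}U\Gamma_k=I+O(\eta)$. Choosing first $t$ and then $\eta$ small, we obtain
$$\mathsf T_kLS\mathsf D^{-1}=\mathrm{diag}(\tilde S_1,\ldots,\tilde S_N)+\mathsf E_k,\qquad |\mathsf E_k|\le\kappa:=\frac{\mu}{8N}.$$

For $j<k$, put $g^i_{kj}=\gamma_{i,j}\prod_{l=j+1}^{k-1}(1-\mu\gamma_{i,l})$. For slow $v$ and small $\eta$, A3 gives
\begin{equation}\label{g}
g^i_{kj}\frac{v_j}{v_k}\le2\gamma_{i,k}\prod_{l=j+1}^{k-1}\Big(1-\frac{\mu\gamma_{i,l}}2\Big).
\end{equation}
The sum of the right side over $k$ telescopes, and so does its sum over $j$ after using $\gamma_{i,k}\le\gamma_{i,j}$. Hence $\langle g^i\rangle\le4/\mu$, and $g=\sum_ig^i$ satisfies $\kappa\langle g\rangle\le1/2$.

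Let $f_{kj}=|\mathsf TG_{kj}|$, and let $f^i_{kj}$ be the norm of the $i$th block row of $\mathsf TG_{kj}$. Solving the recursion block by block, with $\mathsf E_kz_k$ treated as an input, gives $f^i\le Cg^i+\kappa g^if$. Summing over $i$ and applying (\ref{absorb}) to each column yields $\langle f\rangle\le C$. Then (\ref{g}) gives
$$f^i_{kj}v_j\le Cg^i_{kj}v_j+\kappa\sum_l(g^i_{kl}v_l)\frac{f_{lj}v_j}{v_l}\le C\gamma_{i,k}v_k.$$
Since $\mathsf T^{-1}$ is block upper triangular and $\gamma_{l,k}\le\gamma_{i,k}$ for $l\ge i$, these bounds transfer to $G$.

With zero input, $|z_k|\le C\tau_k|z_0|+\kappa\sum_{j<k}g_{kj}|z_j|$, so (\ref{absorb}) gives $|\Phi_k|\le C\tau_k$. Finally, $G_{k,j-1}=G_{kj}(I+A\Gamma_j)\Gamma_j^{-1}\Gamma_{j-1}$, and the factor multiplying $G_{kj}$ is $I+O(\eta)$. This proves (i).

For (ii), first let $b=0$. For each $\epsilon>0$, there is $C_\epsilon$ with $|b_j|\le\epsilon v_j+C_\epsilon v_j\tau_j$. Both $v$ and $v\tau$ are slow and $\tau_k\to0$, so $\sum_jG_{kj}b_j=o(v_k)$.

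In general, $A+a\nu J=L(S+a\nu J)U$ is invertible because $\nu\le\eta$. Put $b'=-(A+a\nu J)^{-1}b$. Since $(v_{k+1}-v_k)\Gamma_k^{-1}=-v_k(a\nu J+o(1))$, the sequence $v_kb'$ solves the linear recursion with input $v_k(b+o(1))$. The claim follows from the case $b=0$ and from $\tau_k=o(v_k)$. \qed

\section{Proof of Lemma~\ref{lem:lin}}\label{app:lin}

For deterministic matrices $B_j$, iterating the conditional sub-Gaussian bound gives
$$\Big\|\sum_jB_j\xi_{j+1}\Big\|_\psi\le C\Big(\sum_j|B_j|^2\sigma_j^2\Big)^{1/2}.$$
By Lemma~\ref{lem:G}(i), $\sum_j|G^i_{kj}|^2\sigma_j^2\le C\gamma_{i,k}\sigma_k^2$. This proves the first bound in (i).

For the second, write the recursion as $L^{-1}\Gamma_k^{-1}(y_{k+1}-y_k)=SUy_k+L^{-1}\xi_{k+1}$, and put
$$\check y^i_k=y^i_k+\sum_{l<i}(L^{-1})_{il}\frac{\gamma_{i,k}}{\gamma_{l,k}}y^l_k.$$
Each ratio $\gamma_{i,k}/\gamma_{l,k}$ changes by a factor $1+O(\gamma_{N,k})$ per iteration. Hence $\check y^i$ satisfies (\ref{ell}) with an additional input of norm at most
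$$C\sum_{l>i}|y^l_k|+C\sum_{l<i}\frac{\gamma_{i,k}}{\gamma_{l,k}}\big(|y^l_k|+|y^l_{k+1}|\big).$$
By the first bound, this input has sub-Gaussian norm at most $C\delta_k\sigma_k\sqrt{\gamma_{i,k}}$, and so does $\check y^i_k-y^i_k$. This sequence is slow, and the response of (\ref{ell}) to an input is bounded by the array $Cg^i$. This proves (i).

For (ii), since $\delta_k\to0$, it suffices to treat $\ell^i_k$. Write
$$\frac{\ell^i_k}{\sigma_k\sqrt{\gamma_{i,k}}}=\sum_{j<k}B^i_{kj}\frac{\xi_{j+1}}{\sigma_j}.$$
By (\ref{g}), $\max_j|B^i_{kj}|\le C\sqrt{\gamma_{i,k}}$ and $\sum_j|B^i_{kj}|\le C/\sqrt{\gamma_{i,k}}$. Thus $\sum_j|B^i_{kj}|^2\le C$ and $\sum_j|B^i_{kj}|^4\to0$, which gives the conditional Lindeberg condition. For $l>i$, the conditional cross covariance is bounded by
$$C\sum_j|B^i_{kj}||B^l_{kj}|\le C(\gamma_{l,k}/\gamma_{i,k})^{1/2}\to0.$$
By (\ref{lln}), the conditional covariance of block $i$ differs from $\Sigma_{i,k}:=\sum_jB^i_{kj}\Xi(B^i_{kj})^T$ by a term that tends to zero in probability. These matrices satisfy
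$$\Sigma_{i,k+1}=\frac{\sigma_k^2\gamma_{i,k}}{\sigma_{k+1}^2\gamma_{i,k+1}}\Big[(I+\gamma_{i,k}S_i)\Sigma_{i,k}(I+\gamma_{i,k}S_i)^T+\gamma_{i,k}(L^{-1}\Xi L^{-T})_{ii}\Big].$$
The prefactor is $1+\gamma_{i,k}\big(I\{i=N\}(1-2a_0)\nu+o(1)\big)$. Because $\nu\le\eta$ is small, $\Sigma_{i,k}-\Sigma_i$ solves a stable linear recursion with step-size $\gamma_{i,k}$ and input $o(1)$. It therefore tends to zero.

We now use the martingale CLT (Hall and Heyde 1980, Theorem 3.2 and Corollary 3.1). A martingale array over a fixed filtration converges stably to a normal law if it satisfies the conditional Lindeberg condition and its conditional variance converges in probability to a constant. Since the variance is constant, the limit is unchanged by conditioning on an event of positive probability. The Cram\'er--Wold device completes the proof. \qed

\section{Proof of Theorem~\ref{thm:global}}\label{app:global}

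We use a standard converse Lyapunov construction. With $\theta=(x^{i+1},\ldots,x^N)$ and $y(0)=x^i$ in A4(b), put
$$V_i(x)=\sup_{t\ge0}e^{t/(2M)}|y(t)-y^*_i(\theta)|.$$
The supremum may be restricted to $t\le2M\log M$, so $V_i$ is Lipschitz by Gronwall's inequality. It lies between $|x^i-y^*_i(\theta)|$ and $M$ times this quantity, and it decays at rate at least $1/(2M)$ along the ODE. Since $h(0)=0$, induction gives $y^*_i(0)=0$. Hence $\sum_iV_i(x)$ is comparable to $|x|$.

Replacing the faster blocks one at a time by their equilibria shows that $|h_i(x)-h^{(i)}_i(x^i,\theta)|\le C\sum_{l<i}V_l(x)$. An Euler step of length $\gamma$ differs from the flow by at most $C\gamma^2V_i(x)$. Consequently, if $z'=z+\Gamma_k(h(z)+b)$, then
\begin{equation}\label{Vi}
V_i(z')\le\Big(1-\frac{\gamma_{i,k}}{4M}\Big)V_i(z)+C\gamma_{i,k}\Big(\sum_{l<i}V_l(z)+\eta|z|+|b|\Big).
\end{equation}

We remove the noise by the averaging device used by Chandak (2025). Fix $p\ge2$ and a large $n$. Define $\xi_{k+1}$ by (\ref{xi}) without the projection, using the solution $u$ from A4(a). Put $\chi_n=0$ and
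$$\chi_{k+1}=(I-\Gamma_k)\chi_k+\Gamma_k\xi_{k+1},\qquad z_k=x_k+\Gamma_ku(x_k,W_k)-\chi_k.$$
Then $z_{k+1}=z_k+\Gamma_k(h(z_k)+b_k)$, where
$$b_k=h(x_k)-h(z_k)+\chi_k+\Gamma_k^{-1}\Gamma_{k+1}u(x_{k+1},W_{k+1})-u(x_k,W_{k+1}).$$
For $n'\ge n$, let $\mathcal X=\max_{n\le k\le n'}\|x_k\|_p/\sqrt{\gamma_{1,k}}$, which is finite by A4(a). Burkholder's inequality and A4(a) give, for $n\le k\le n'$,
$$\|\chi_k\|_p+\|z_k-x_k\|_p+\|b_k\|_p\le C_p\big(1+\mathcal X\sqrt{\gamma_{1,n}}\big)\sqrt{\gamma_{1,k}},$$
where $C_p$ does not depend on $n$ or $n'$.

Let $\mathcal X_i=\max_{n\le k\le n'}\|V_i(z_k)\|_p/\sqrt{\gamma_{1,k}}$. Take $L^p$ norms in (\ref{Vi}), and solve the resulting scalar inequality as in (\ref{g}). This gives
$$\mathcal X_i\le C_{n,p}+C\sum_{l<i}\mathcal X_l+C\eta\sum_l\mathcal X_l+C_p\mathcal X\sqrt{\gamma_{1,n}},$$
where $C_{n,p}$ does not depend on $n'$. Induction on $i$, followed by the choice of a small $\eta$, yields $\mathcal X\le C_{n,p}+C_p\mathcal X\sqrt{\gamma_{1,n}}$ with new constants. For large $n$, this bounds $\mathcal X$ uniformly in $n'$. Almost sure convergence follows from the Borel--Cantelli lemma with $p>2/a_1$. \qed

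\end{document}
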